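# Bath-Induced Order and Nonrelativistic Quantum Criticality in a Dissipative Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** An environment shared by many qubits can order them as well as decohere them. Monte Carlo work on a chain of otherwise free spins in a common Ohmic bath found a ferromagnetic phase, and reported a Lorentz-invariant quantum critical point with $z=1.07(9)$, $\nu=0.80(5)$ and $\eta=1.02(6)$. In this paper we treat the same Hamiltonian analytically. We prove that the ordered phase exists at zero and at finite temperature, and we bound the critical coupling from both sides. We also prove a susceptibility bound that forces $z\ge 2-\eta/2$, which excludes the reported universality class. A renormalization-group analysis, controlled at large healing length, gives instead $z=3/2$ and $\nu=\eta=1$, together with the critical amplitudes. The resulting scaling function is proved in a window of scales that widens without limit as the healing length grows.

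*Introduction* – A two-level system coupled to a continuum of oscillators is the standard model of a qubit losing coherence [1]. At strong Ohmic coupling the spin localizes, and this transition is rigorously understood [2,3]. When many qubits share one bath, as for atoms trapped inside a Bose–Einstein condensate [4], the bath also mediates interactions between them. These are retarded, long-ranged and of mixed sign.

Most work has avoided at least one of these features. Spins that couple to the bath at a single point behave as one large spin [5]. Chains with an independent bath on each site have their own critical points and ordered phases, but need a direct exchange coupling [6,7]. Approximate mappings to static Hamiltonians describe several kinds of bath-induced order [8]. The full space-time interaction was simulated by Butcher, Pixley and Nevidomskyy [9], who found ferromagnetic order and the exponents quoted above. We know of no proof of order in their model and no analytical theory of its critical point.

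In this Letter we provide both. Theorems 1–3 are rigorous. The asymptotic exponents at fixed healing length come from a perturbative renormalization group (RG) and are not claimed as a theorem. Proofs and derivations are in the Supplementary Material.

*Bath-Induced Interactions* – With unit lattice spacing, the Hamiltonian of Ref. [9] is
$$H=-\Delta\sum_i\sigma_i^x+\sum_q v|q|\,b_q^\dagger b_q+\sum_i\sigma_i^z\hat\phi_i,\qquad \hat\phi_i=\sum_q g_qe^{iqr_i}b_q^\dagger+\text{h.c.}\tag{1}$$
Its spectral density is $\pi\sum_q|g_q|^2\delta(\Omega-v|q|)=2\pi\alpha\Omega e^{-\Omega/\omega_c}$. We write $\lambda=v/\omega_c$ for the healing length, $\kappa=4\pi\alpha v$ and $\beta=1/T$.

Tracing out the bath multiplies the weight of an imaginary-time spin path by $\exp(\frac12\sum_{ij}\iint s_iK_{ij}s_j)$. At momentum $|k|\le\pi$ and Matsubara frequency $\omega$,
$$K(k,\omega)=\kappa\sum_{q\in k+2\pi\mathbb Z}e^{-\lambda|q|}\frac{v^2q^2}{v^2q^2+\omega^2}.\tag{2}$$
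On a ring we use the periodized kernel, so the fraction equals 1 at $q=\omega=0$. The static part is a ferromagnetic exchange,
$$J_r=\frac{\kappa\lambda}{\pi(\lambda^2+r^2)},\qquad K(k,0)=\kappa\,\frac{\cosh\lambda(\pi-|k|)}{\sinh\pi\lambda}\le K_0\equiv\kappa\coth\pi\lambda .$$
The frustration comes from the retarded part $B(k,\omega)=K(k,0)-K(k,\omega)\ge0$. For small $k$ and $\omega$,
$$K(k,\omega)\simeq K_0-\kappa\lambda|k|-\kappa\,\frac{\omega^2}{\omega^2+v^2k^2}.\tag{3}$$
The last term stays of order $\kappa$ along every ray $\omega\propto k$. A fluctuation can therefore become critical only if it is much slower than sound.

*Methods* – Let $\chi_{ij}(\omega)=\int_0^\beta d\tau\,e^{i\omega\tau}\langle\sigma_i^z(\tau)\sigma_j^z\rangle$. Let $t$ and $I$ be the diagonal matrices with entries $\langle\sigma_i^x\rangle\in(0,1]$ and $-\langle\sigma^z_i\hat\phi_i\rangle$. Our main tool is a pair of moment inequalities in the tradition of Refs. [10,11], applied to the spins and the bath together.

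**Theorem 1.** *For any finite array of spins, any harmonic bath and any $T>0$,*
$$\chi(\omega)^{-1}\ge\chi(0)^{-1}+B(\omega)+\frac{\omega^2}{4\Delta t},\tag{4}$$
$$\chi(\omega)^{-1}\le\frac{\Delta}{t}+\frac{I}{t^2}+\frac{\omega^2}{4\Delta t}-K(\omega)\tag{5}$$
*as matrices. Inequality (4) still holds if any function of the $\sigma_i^z$ is added to $H$.*

On a ring all these matrices are diagonal in $k$. The theorem makes no assumption on the sign of the interaction in space and time.

*Long-Range Order* – The condition $K_0=\Delta$ defines the mean-field coupling
$$\alpha_0=\frac{\Delta\tanh\pi\lambda}{4\pi v}.$$

**Theorem 2.** *(a) If $\alpha<\alpha_0$, the connected susceptibility is at most $1/(\Delta-K_0)$ at every temperature and in every longitudinal field. There is no spontaneous magnetization.*

*(b) For each $\lambda>0$ there is a constant $C_\lambda$ such that, whenever*
$$4\pi\alpha v\ge C_\lambda\max\{\Delta\ln^2(2+v/\Delta),\,T\},\tag{6}$$
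*one has $\langle\sigma_i^z\rangle\ge\frac12$ at every site of every finite interval whose exterior spins are frozen to $+1$.*

The frozen spins change the free energy of $L$ sites by only $O(\ln L)$. By convexity in the field, the spontaneous magnetization in case (b) is at least $\frac12$. Thus the bath alone orders the chain, and a quantum phase transition exists for every $\lambda$. At fixed $\lambda$, the two bounds on its location differ by a constant times $\ln^2(2+v/\Delta)$.

The obstacle in part (b) is that the retarded interaction has a dipolar tail. Reversing a domain can therefore change the action of a single path by much more than its perimeter. We use Eq. (4) to show that the change in *free energy* is nevertheless bounded per domain wall. The bound grows as $\sqrt\alpha$, while the static energy of a wall grows as $\alpha$. This permits a quantum Peierls argument [12,13] with the contours of Fröhlich and Spencer [14].

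*Quantum Critical Point* – Keeping only the $q=k$ term of $B$ in Eq. (4) gives, at every coupling,
$$\chi(k,\omega)\le\frac{e^{\lambda|k|}}{\kappa}\Big(1+\frac{v^2k^2}{\omega^2}\Big).\tag{7}$$
A critical point with divergent susceptibility has $\eta<2$, and $|k|^{2-\eta}\chi(k,y|k|^z)$ tends to a nonzero function of $y>0$ as $k\to0$. By Eq. (7) this quantity is $O(|k|^{2-\eta}+|k|^{4-\eta-2z})$. A nonzero limit therefore requires
$$z\ge2-\eta/2>1.\tag{8}$$
No such critical point of Eq. (1) is Lorentz invariant. The measured value $\eta=1.02(6)$ requires $z\ge1.49(3)$, which is incompatible with $z=1.07(9)$.

To identify the actual scaling form, we compare $\chi$ with the random-phase approximation. Define
$$\chi_R^{-1}=\Delta+\frac{\omega^2}{4\Delta}-K(k,\omega),\qquad \varepsilon=\frac1\Delta\int\frac{dk\,d\omega}{(2\pi)^2}K\chi_R .$$

**Theorem 3.** *Let $\alpha<\alpha_0$ and $\varepsilon<1$. On the ring, in the limit $T\to0$ and $L\to\infty$,*
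$$\chi_R^{-1}\le\chi^{-1}\le\chi_R^{-1}+\Big[\frac1{(1-\varepsilon)^2}+\frac{\varepsilon}{(1-\varepsilon)^4}-1\Big]\Big(\Delta+\frac{\omega^2}{4\Delta}\Big).\tag{9}$$
*For $\lambda\ge1$ and all $\alpha<\alpha_0$, one has $\varepsilon\le Cv/(\Delta\lambda^2)$ with an absolute constant $C$.*

Fix $v$, $\Delta$, $x>0$, $p\ne0$ and $y$. Set $\alpha=\alpha_0(1-bx)$, $k=bp/\lambda$ and $\omega=b^{3/2}vy/\lambda$. If $b\to0$ and $b\lambda^2\to\infty$, the bracket in Eq. (9) is $o(b)$, and Eq. (2) gives
$$b\Delta\,\chi(k,\omega)\longrightarrow\frac1{x+|p|+y^2/p^2}.\tag{10}$$
This proves $z=3/2$ scaling in the window $\lambda^{-2}\ll\lambda|k|\ll1$. The limit $L\to\infty$ is taken first, so this is not the single-large-spin limit of Ref. [5].

Whether this form survives at still longer distances is decided by the RG. We trace out the spins in favor of the bath field $\phi=K_0m$ and obtain
$$S=\frac12\int\frac{dk\,d\omega}{(2\pi)^2}\Big(\mu+\kappa\lambda|k|+\frac{\kappa\omega^2}{v^2k^2}\Big)|m|^2+u\int dr\,d\tau\,m^4+\dots\tag{11}$$
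with $u\simeq\Delta/8>0$. Balancing the two nonanalytic terms gives $z=3/2$ and field dimension $3/4$. The quartic coupling then has RG eigenvalue $\frac52-3=-\frac12$, so the chain lies above its upper critical dimension. As in long-range classical magnets [15], the nonanalytic terms are not renormalized. At large $\lambda$ the dimensionless coupling starts at $O(\lambda^{-2})$ and flows to zero. The transition is continuous, with
$$z=\tfrac32,\qquad\nu=1,\qquad\eta=1,\qquad\chi\propto|\alpha-\alpha_c|^{-1},\qquad\langle\sigma^z\rangle\propto(\alpha-\alpha_c)^{1/2}.\tag{12}$$
These values saturate Eq. (8). The critical coupling is
$$\frac{\alpha_c}{\alpha_0}=1+\frac{3(1-\ln2)}{\pi}\frac{v}{\Delta\lambda^2}+o(\lambda^{-2}).\tag{13}$$

Nonrenormalization also fixes the amplitudes. At $\alpha_c$, the dispersion and the correlation function $C(r,\tau)=\langle\sigma^z_r(\tau)\sigma_0^z\rangle$ are asymptotically
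$$\omega_k=v\sqrt\lambda\,|k|^{3/2},\qquad C(0,\tau)=\frac1{3\pi\kappa\lambda\,\tau},\qquad C(r,0)=-\frac{v}{4\kappa\sqrt{2\pi\lambda}}\,r^{-3/2}.\tag{14}$$

The fixed point is locally stable for every $\lambda$. For $\lambda\lesssim1$, applying Eqs. (12) and (14) assumes that the transition stays in its basin of attraction. Theorem 2 and Eq. (8) need no such assumption.

*Discussion* – Several observations of Ref. [9] agree with this theory. The measured $\eta$ is consistent with 1, and the fitted temporal exponent $(z+\eta-1)/z\approx1.02$ matches Eq. (14). The equal-time correlations seen on the paramagnetic side are negative, as is $C(r,0)$ in Eq. (14). The estimates of $z$ and $\nu$ disagree with ours. Those simulations used a finite time step and showed a strong finite-size drift. We have not reanalyzed the data, but Eq. (8) shows that the reported pair $(z,\eta)$ cannot be asymptotic for Eq. (1). Since $u$ is dangerously irrelevant, the hyperscaling relations used there to predict the magnetization exponent also fail.

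Physically, the transition is a softening of sound, as in quantum critical elasticity [16]. By Eq. (11), the velocity of the mixed spin-phonon mode vanishes as $(\alpha_c-\alpha)^{1/2}$, which Bragg spectroscopy of the bath could test. The closest earlier field theory is Yang's, for the ferromagnetic transition of a Luttinger liquid [17]. It has $k^2$ in place of $|k|$, and an interacting fixed point with $z\approx2$. The $1/r^2$ exchange produced by the exponential cutoff is what makes the present fixed point Gaussian. For a bath whose cutoff function is analytic in $q^2$ we expect Yang's class instead. Inequality (4) holds in both cases.

**References**

[1] A. J. Leggett et al., Rev. Mod. Phys. **59**, 1 (1987).
[2] H. Spohn, Commun. Math. Phys. **123**, 277 (1989).
[3] V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, arXiv:2501.19362.
[4] P. P. Orth, I. Stanic and K. Le Hur, Phys. Rev. A **77**, 051601 (2008).
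[5] A. Winter and H. Rieger, Phys. Rev. B **90**, 224401 (2014).
[6] P. Werner, K. Völker, M. Troyer and S. Chakravarty, Phys. Rev. Lett. **94**, 047201 (2005).
[7] M. Weber, D. J. Luitz and F. F. Assaad, Phys. Rev. Lett. **129**, 056402 (2022).
[8] B. Min, N. Anto-Sztrikacs, M. Brenes and D. Segal, arXiv:2401.06227.
[9] M. W. Butcher, J. H. Pixley and A. H. Nevidomskyy, arXiv:2106.05371.
[10] R. P. Feynman, Phys. Rev. **94**, 262 (1954).
[11] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
[12] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).
[13] C. Yin and A. Lucas, arXiv:2603.13212.
[14] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).
[15] M. E. Fisher, S.-k. Ma and B. G. Nickel, Phys. Rev. Lett. **29**, 917 (1972).
[16] M. Zacharias, I. Paul and M. Garst, Phys. Rev. Lett. **115**, 025703 (2015).
[17] K. Yang, Phys. Rev. Lett. **93**, 066401 (2004).
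[18] J. Ding, J. Song and R. Sun, arXiv:2107.09243.
[19] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
[20] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019); R. Bauerschmidt and B. Dagallier, Commun. Pure Appl. Math. **77**, 2568 (2024).

---

# Supplementary Material

Operator arguments are made for finitely many spins and oscillators at $T>0$. The spin-path measure depends continuously on $K$, so the continuum bath and the zero mode of the ring follow as limits. In Secs. IV–VI, $c$ denotes positive constants that depend only on $\lambda$ and may change from line to line.

## I. Moment Inequalities for the Susceptibility

We prove Theorem 1. Write the bath as $\frac12\sum_l(p_l^2+\Omega_l^2x_l^2)$, with $\hat\phi_i=\sum_lg_{il}x_l$ and $g$ real. Then $K(\omega)=gG_0g^T$, where $G_0=\mathrm{diag}\,(\Omega_l^2+\omega^2)^{-1}$.

Let $\mathcal X(\omega)$ be the Matsubara correlation matrix of the operators $O=(\sigma_i^z,x_l)$. Given a spin path, $x(\omega)$ is Gaussian with mean $-G_0g^Ts(\omega)$ and covariance $G_0$. Hence
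$$\mathcal X=\begin{pmatrix}\chi&-\chi gG_0\\-G_0g^T\chi&G_0+G_0g^T\chi gG_0\end{pmatrix},\qquad \mathcal X^{-1}=\begin{pmatrix}\chi^{-1}+K&g\\g^T&G_0^{-1}\end{pmatrix}.\tag{S1}$$

The Lehmann representation reads $\mathcal X(\omega)=\int d\mathcal M(E)\,E^2/(E^2+\omega^2)$. Here $d\mathcal M$ is a positive matrix measure, and the fraction is 1 at $\omega=0$. With $\dot O=i[H,O]$, the moments $\mathcal M_n=\int E^nd\mathcal M$ are
$$\mathcal M_2=\langle[O,[H,O^T]]\rangle=\mathrm{diag}(4\Delta t,\,1),\qquad\mathcal M_4=\langle[\dot O,[H,\dot O^T]]\rangle.$$
Since $\dot\sigma^z=-2\Delta\sigma^y$, the spin block of $\mathcal M_4$ is $16\Delta^2(\Delta t+I)$.

For $\omega\neq0$ and any positive quadratic form, Cauchy–Schwarz gives
$$\frac{E^2}{E^2+\omega^2}\|f_1+f_2\|^2\le\|f_1\|^2+\frac{E^2}{\omega^2}\|f_2\|^2.$$
Integrate against $d\mathcal M$ and minimize at fixed $f_1+f_2$. The result is
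$$\mathcal X(\omega)^{-1}\ge\mathcal X(0)^{-1}+\omega^2\mathcal M_2^{-1}.$$
By Eq. (S1), its spin block is Eq. (4). Adding a function of the $\sigma_i^z$ to $H$ changes neither the form of Eq. (S1) nor that of $\mathcal M_2$.

Next, integrating $\frac{E^2}{E^2+\omega^2}\|f-(E^2+\omega^2)h\|^2\ge0$ gives
$$f^T\mathcal Xf\ge2f^T\mathcal M_2h-h^T(\mathcal M_4+\omega^2\mathcal M_2)h.$$
Maximizing over $h$ yields $\mathcal X^{-1}\le\mathcal M_2^{-1}\mathcal M_4\mathcal M_2^{-1}+\omega^2\mathcal M_2^{-1}$. Its spin block is Eq. (5). ∎

## II. Absence of Order for $\alpha<\alpha_0$

We combine two known results, in the spirit of Ref. [20].

- For a finite Ising ferromagnet in arbitrary fields $h$, one has $0\le\langle s_as_b\rangle_h-\langle s_a\rangle_h\langle s_b\rangle_h\le\langle s_as_b\rangle_0$. The first inequality is the FKG inequality, and the second is due to Ding, Song and Sun [18].
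- If a probability density $\propto e^{-S}$ on $\mathbb R^n$ has $\mathrm{Hess}\,S\ge Q>0$ for a constant matrix $Q$, its covariance is at most $Q^{-1}$ [19].

Both are applied on a Trotter lattice, and we state the continuous-time limit.

Decouple the interaction with a real Gaussian field of covariance $K$. Tracing out the spins gives
$$S[\phi]=\tfrac12\phi K^{-1}\phi-\sum_i\mathcal W[\phi_i+h_i],\qquad \mathcal W[h]=\ln\mathrm{Tr}\,\mathcal T e^{\int d\tau\,(\Delta\sigma^x+h(\tau)\sigma^z)}.\tag{S2}$$
The Hessian of $\mathcal W$ is the connected correlation of one spin path, which is an Ising ferromagnet. By the first result and the Schur test, its norm is at most the free susceptibility $\tanh(\beta\Delta)/\Delta\le1/\Delta$.

For $K_0<\Delta$ we therefore have $\mathrm{Hess}\,S\ge K^{-1}-\Delta^{-1}>0$. The covariance of $\phi$ equals $K+K\chi^{\rm conn}K$, so the second result gives
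$$K+K\chi^{\rm conn}K\le(K^{-1}-\Delta^{-1})^{-1}=K+K(\Delta-K)^{-1}K.$$
Since $K>0$, it follows that
$$\chi^{\rm conn}\le(\Delta-K)^{-1}.\tag{S3}$$
This proves Theorem 2(a). ∎

## III. Two-Sided Bound in the Paramagnet

We prove Theorem 3. At zero field $\chi^{\rm conn}=\chi$. Inserting the static case of Eq. (S3) into Eq. (4) gives
$$\chi^{-1}\ge\chi_t^{-1}-K\ge\chi_R^{-1},\qquad\chi_t^{-1}\equiv\Delta+\frac{\omega^2}{4\Delta t}.$$
This is the left half of Eq. (9). It also implies $\chi\le\chi_t+K\chi_R/\Delta$.

Now integrate over $k$ and $\omega$. The integral of $\chi$ is $\langle(\sigma^z)^2\rangle=1$ and that of $\chi_t$ is $\sqrt t$. Hence $\sqrt t\ge1-\varepsilon$. By Eq. (S1), $I$ is the integral of $K\chi$, so $I\le\Delta\varepsilon$. Equation (5) now gives the right half of Eq. (9).

To estimate $\varepsilon$, let $a(k)=K(k,0)/K_0$. Let $\bar\Omega^2$ be the mean of $v^2q^2$ over $q\in k+2\pi\mathbb Z$ with weights $e^{-\lambda|q|}$. Jensen's inequality gives $K\le\Delta a\bar\Omega^2/(\bar\Omega^2+\omega^2)$. Using $\chi_R\le(\Delta-K)^{-1}$ and integrating over $\omega$, we find
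$$\varepsilon\le\frac1\Delta\int_{-\pi}^\pi\frac{dk}{2\pi}\frac{a\bar\Omega}{2\sqrt{1-a}}.$$
Put $p=\lambda|k|$. For $\lambda\ge1$ we have
$$a\le2e^{-p},\qquad 1-a\ge\min(p,1)/C,\qquad a\bar\Omega^2\le Cv^2/\lambda^2.$$
Hence $\varepsilon\le Cv/(\Delta\lambda^2)$. ∎

At $\alpha=\alpha_0$, the terms dropped here become negligible as $\lambda\to\infty$, while $a\to e^{-p}$ and $\lambda\bar\Omega\to vp$. Dominated convergence gives
$$\lambda^2\varepsilon\to\frac{v}{2\pi\Delta}\int_0^\infty\frac{p\,e^{-p}\,dp}{\sqrt{1-e^{-p}}}=\frac{2(1-\ln2)\,v}{\pi\Delta}.\tag{S4}$$

## IV. Retarded Free Energy of a Domain Wall

For spin paths on a finite interval $\Lambda$, define
$$Z[V,B]=\int dP(s)\exp\Big[-\int_0^\beta V(s(\tau))\,d\tau-\frac T2\sum_{\omega\ne0}s(\omega)^\dagger B(\omega)s(\omega)\Big],$$
where $dP$ assigns a factor $\Delta\,d\tau$ to each spin flip. The model has $V=V_0=-\sum_{i<j}J_{i-j}s_is_j$, summed over pairs that meet $\Lambda$. The frozen spins enter only through $V_0$.

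**Lemma 1.** *Let $\kappa\ge\Delta$, and let $D$ be a diagonal matrix of signs with $n$ sign changes along $\Lambda$. For every $V$,*
$$|\ln Z[V,DBD]-\ln Z[V,B]|\le n\beta E_{\rm cut},\qquad E_{\rm cut}=c\sqrt{\Delta\kappa}\,\ln(2+v/\Delta).$$

*Proof.* A substitution $s\to D's$ moves any sign matrix $D'$ from $B$ into $V$. Since $V$ is arbitrary, it suffices to treat $n=1$.

*Interpolation.* Split $M=B+\omega^2/4\Delta$ into the part $M_d$ that acts within each side of the cut and the cross part $M_x$. For $-1\le\theta\le1$, put
$$B_\theta=\tfrac{1+\theta}2B+\tfrac{1-\theta}2DBD,\qquad M_\theta=M_d+\theta M_x=B_\theta+\frac{\omega^2}{4\Delta}.$$
The kernel $B_\theta$ is produced by two harmonic baths, whose static parts can be compensated in $V$. Equation (4) therefore gives $0\le\chi_\theta(\omega)\le M_\theta^{-1}$ for $\omega\ne0$. With $\|\cdot\|_1$ the trace norm,
$$|\partial_\theta\ln Z[V,B_\theta]|=\tfrac12\Big|\sum_{\omega\ne0}\mathrm{tr}\,M_x\chi_\theta\Big|\le\tfrac12\sum_{\omega\ne0}\|M_\theta^{-1/2}M_xM_\theta^{-1/2}\|_1 .$$
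Let $\pm y_j$, with $0<y_j<1$, be the nonzero eigenvalues of $M_d^{-1/2}M_xM_d^{-1/2}$. The matrix on the right has eigenvalues $\pm y_j/(1\pm\theta y_j)$. Integrating over $\theta$ bounds the change of $\ln Z$ by
$$\sum_{\omega\ne0}\sum_j\ln\frac{1+y_j}{1-y_j}\le\sum_{\omega\ne0}\big[2-\ln(1-y_{\max})\big]\sum_jy_j.\tag{S5}$$

*Largest eigenvalue.* Equation (2) gives
$$\kappa e^{-\pi\lambda}\frac{\omega^2}{\omega^2+v^2k^2}\le B(k,\omega)\le K_0.\tag{S6}$$
Hence $1-y_{\max}\ge\min_kM/\max_kM\ge c\,\omega^2/(\omega^2+v^2)$.

*Sum of eigenvalues.* Let $M_\pm$ be the two diagonal blocks of $M$. Then $\sum_jy_j=\|M_-^{-1/2}B_{-+}M_+^{-1/2}\|_1$. We decompose $B_{-+}$ into blocks with entries $\zeta^{|i-j|}$, $|\zeta|<1$, each of rank one.

Let $e_x=\zeta^{|x|}$ on $\mathbb Z$, and let $M_\infty$ be $M$ on the infinite chain. For any coordinate projection $P$, the variational formula for an inverse gives
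$$\langle Pe,(PM_\infty P)^{-1}Pe\rangle\le\langle e,M_\infty^{-1}e\rangle.$$
Moreover $\|e\|^2\le2/(1-|\zeta|^2)$ and $\|\nabla e\|^2=2|1-\zeta|^2/(1-|\zeta|^2)$. Using either $M_\infty\ge\omega^2/4\Delta$ or Eq. (S6), one such block contributes at most
$$\frac{2|\zeta|}{1-|\zeta|^2}\min\Big\{\frac{4\Delta}{\omega^2},\ c\,\frac{\omega^2+v^2|1-\zeta|^2}{\kappa\omega^2}\Big\}\tag{S7}$$
to the trace norm.

For $r\ge1$ and $\rho_0=|\omega|/v$, the decomposition is
$$B_r=\frac{\kappa\rho_0}{2}e^{-\rho_0r}+\frac\kappa\pi\,\mathrm{Re}\int_0^\infty dq\,\frac{\omega^2(e^{-\lambda q}-1)}{\omega^2+v^2q^2}\,e^{iqr}.$$
By Eq. (S7) and $\rho_0\le\sinh\rho_0$, the first term contributes at most $c\min(1,\Delta\kappa/\omega^2)$.

In the second term, rotate the contour to $q=\rho e^{i\pi/4}$, which crosses no pole, and set $\zeta=e^{iq}$. On this ray
$$|e^{-\lambda q}-1|\le\lambda\rho,\quad|\omega^2+v^2q^2|\ge\frac{\omega^2+v^2\rho^2}{\sqrt2},\quad|\zeta|=e^{-\rho/\sqrt2},\quad|1-\zeta|\le\rho.$$
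Its contribution is at most $c\min(1,\Delta\kappa/\omega^2)\int_0^\infty\rho\,d\rho/\sinh(\rho/\sqrt2)$, and the integral is finite.

*Frequency sum.* The resulting bound on the summand in Eq. (S5) decreases with $|\omega|$. The sum is therefore at most
$$c\beta\int_0^\infty d\omega\,\min\Big(1,\frac{\Delta\kappa}{\omega^2}\Big)\Big[1+\ln\Big(1+\frac{v^2}{\omega^2}\Big)\Big]\le c\beta\sqrt{\Delta\kappa}\,\Big[1+\ln\Big(1+\frac{v^2}{\Delta\kappa}\Big)\Big].$$
For $\kappa\ge\Delta$ this is at most $\beta E_{\rm cut}$. ∎

## V. Equal-Time Peierls Estimate

For $A\subset\Lambda$, say that a pair of sites in $\mathbb Z$ *crosses* $A$ if exactly one of them lies in $A$. Summing over crossing pairs, put
$$W_A=\sum J_{i-j},\qquad X_A=\sum J_{i-j}s_is_j.$$
Let $w_i\le K_0$ be the total $J$ of the crossing pairs that contain $i$, so that $\sum_iw_i=2W_A$.

**Lemma 2.** *For any $b_0>0$ one can choose $C_\lambda$ so that Eq. (6) implies, for all $A$,*
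$$\mathrm{Prob}(X_A\le-W_A/2)\le e^{-b_0W_A/4\kappa}.$$

*Proof.* Reversing the spins in $A$ turns $V_0$ into $V_0+2X_A$. The set $A$ has at most $W_A/J_1$ walls. Writing $\mathbb E$ for the path average, Lemma 1 gives
$$\mathbb E\,e^{-2\int_0^\beta X_Ad\tau}\le e^{\beta E_{\rm cut}W_A/J_1}.\tag{S8}$$

If $C_\lambda\ge b_0$, we can choose $\tau_0=\beta/n$ with $n$ an integer and $b_0\le\kappa\tau_0\le2b_0$. Hölder's inequality for traces gives $\langle F\rangle^n\le\mathrm{Tr}(Fe^{-\tau_0H})^n/\mathrm{Tr}\,e^{-\beta H}$ for $F\ge0$. Hence
$$\langle e^{-\tau_0X_A}\rangle^n\le\mathbb E\,e^{-\tau_0\sum_{l=1}^nX_A(l\tau_0)}\le\mathbb E\,e^{-\int_0^\beta X_Ad\tau+2\tau_0\sum_iw_if_i}.\tag{S9}$$
Here $f_i$ counts the flips of spin $i$, each of which changes $X_A$ by at most $2w_i$.

Inserting $e^{4\tau_0\sum_iw_if_i}$ in the path integral replaces $\Delta$ at site $i$ by $\Delta e^{4\tau_0w_i}$. The norm of this perturbation bounds the change in free energy, so
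$$\ln\mathbb E\,e^{4\tau_0\sum_iw_if_i}\le\beta\Delta\sum_i(e^{4\tau_0w_i}-1)\le8\beta\Delta\tau_0e^{4\tau_0K_0}W_A.\tag{S10}$$
Apply Cauchy–Schwarz to Eq. (S9) and use Eqs. (S8) and (S10). This gives
$$\ln\langle e^{-\tau_0X_A}\rangle\le\Big[\frac{E_{\rm cut}}{2J_1}+4\Delta\tau_0e^{4\tau_0K_0}\Big]\tau_0W_A.$$
Both $J_1$ and $K_0$ are proportional to $\kappa$, and $\kappa\tau_0\le2b_0$. The bracket is therefore below $\frac14$ when $C_\lambda$ is large. Markov's inequality finishes the proof. ∎

## VI. Contour Summation

This section follows the construction of Fröhlich and Spencer [14]. We include the details because our $J_r$ is not a pure power.

Domain walls sit at half-integers. For a nonempty even set $\gamma$ of walls, let $d(\gamma)$ be its diameter. Let $A(\gamma)$ be the set of sites with an odd number of its walls to their left. Call $\gamma$ and $\gamma'$ *separated* if
$$\mathrm{dist}(\gamma,\gamma')>R\min\{d(\gamma),d(\gamma')\}^{3/2},$$
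where $R\ge8$ is fixed below.

Partition the walls of a configuration into as many pairwise separated even sets as possible. By maximality, each part is *irreducible*: it cannot be split into two separated even sets. If $s_0=-1$, then $0\in A(\gamma)$ for some part $\gamma$. Write $A=A(\gamma)\subset\Lambda$ and $d=d(\gamma)$.

*Energy.* We show that $X_A\le-W_A/2$. A pair crossing $A$ has $s_is_j=-1$ unless it also crosses $A(\gamma')$ for another part $\gamma'$. It suffices to bound the total $J$ of these exceptional pairs by $W_A/4$.

If $d(\gamma')\ge d$, such a pair has length greater than $Rd/2$. Since $|A|\le d$, all these pairs together weigh at most $c\kappa/R\le cW_A/R$.

Now take the parts with $d(\gamma')<d$ and $2^n\le d(\gamma')<2^{n+1}$. Let $U(\gamma')\supset A(\gamma')$ consist of the sites within $\rho_n=R2^{3n/2}/4$ of the leftmost wall of $\gamma'$. For fixed $n$ these intervals are disjoint and lie farther than $3\rho_n$ from $\gamma$. So $w_i$ varies by at most a factor 3 on each, and
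$$\sum_{\gamma'}\sum_{i\in A(\gamma')}w_i\le\frac{3\cdot2^{n+1}}{\rho_n}\sum_{\gamma'}\sum_{i\in U(\gamma')}w_i\le\frac{48\cdot2^{-n/2}}{R}W_A.$$
Summing over $n$ and taking $R$ large, depending only on $\lambda$, proves the claim.

*Entropy.* Let $n_*$ be the least integer with $2^{n_*}\ge d$. Let $N_n$ be the least number of closed intervals of length $2^n$ that cover $\gamma$, and put $N=\sum_{n=0}^{n_*}N_n$. We show that $N\le cW_A/\kappa$.

For $n<n_*$, a greedy cover splits $\gamma$ into $N_n\ge2$ consecutive pieces. Let $N_n'$ count the pieces farther than $R2^{3n/2}$ from all others. By irreducibility, each such piece contains an odd number of walls.

Consider the $4^n$ pairs with one site on each side of such a piece, at distances between $2^n$ and $2^{n+1}$ from it. They all cross $A$, and their total weight is at least $c\kappa$. A given pair is used for at most two values of $n$. Including nearest-neighbor pairs, we obtain
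$$W_A\ge c\kappa\Big(N_0+\sum_nN_n'\Big).\tag{S11}$$

The other pieces can be grouped in twos and threes, each group of diameter at most $3R2^{3n/2}$. Put $l_0=\lceil\log_23R\rceil$. For $l_0\le l\le n_*$ and $n=\lfloor2(l-l_0)/3\rfloor$, this gives $N_l\le N_n'+N_n/2$.

As $l$ varies, each even $n$ occurs at most twice and each odd $n$ at most once. Since $N_n$ is nonincreasing, summing over $l$ gives
$$N\le l_0N_0+2\sum_nN_n'+\tfrac34N+\tfrac14N_0.$$
With Eq. (S11), this proves $N\le cW_A/\kappa$.

*Summation.* A set $\gamma$ with $0\in A(\gamma)$ lies in $[-2^{n_*},2^{n_*})$. It is determined by the binary tree of dyadic subintervals that it meets. The tree has at most $2N+1$ nodes, with at most three choices at each, and $n_*<N$. There are thus at most $N3^{2N+1}$ such sets for each $N$. Lemma 2 now gives
$$\mathrm{Prob}(s_0=-1)\le\sum_{N\ge1}N\,3^{2N+1}e^{-b_0N/c}\le\tfrac14$$
for large $b_0$, uniformly in $\Lambda$. The origin was arbitrary, so Theorem 2(b) follows. ∎

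## VII. Renormalization-Group Determination of the Exponents

This section is a perturbative derivation, starting from the exact action (S2) at $T=0$. The vertices of $\mathcal W$ are connected correlations of one free spin. They are even in the field, local in space, and analytic for frequencies small compared with $2\Delta$. For slow fields,
$$\mathcal W=\int d\tau\sqrt{\Delta^2+\phi^2}=\int d\tau\Big(\Delta+\frac{\phi^2}{2\Delta}-\frac{\phi^4}{8\Delta^3}+\dots\Big).$$
With $\phi=K_0m$ and Eq. (3) at $|\omega|\ll v|k|$, this is Eq. (11) with bare values $\mu=K_0(1-K_0/\Delta)$ and $u=K_0^4/8\Delta^3$.

*Power counting.* Assign dimension 1 to $k$, $3/2$ to $\omega$ and $3/4$ to $m$. The RG eigenvalues are:

| Term | $m$ | $m^2$ | $m^4$ | $k^2m^2$, $(\omega/k)^4m^2$ | $\omega^2m^2$, $m^6$ |
|---|---|---|---|---|---|
| Eigenvalue | $7/4$ | $1$ | $-1/2$ | $-1$ | $-2$ |

Each loop has dimension $5/2$ and each propagator has dimension $-1$. After mass subtraction, a one-particle-irreducible graph with $E$ legs and $V_{2n}$ vertices of order $2n$ has a singular part of degree
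$$\frac52-\frac{3E}4+\sum_{n\ge2}\frac{3n-5}{2}V_{2n}.$$

For $E=4$, every loop graph has degree at least $\frac12$, so $u$ has a finite infrared limit. For $E=2$, singular dependence on external momentum or frequency needs two vertices, and so has degree at least 2. The terms $|k|$ and $\omega^2/k^2$ have degree 1, so no order of perturbation theory generates them.

Write the full inverse propagator of $\phi$ as $K^{-1}-\Pi$. The propagator equals $K+K\chi K$, so $\chi^{-1}=\Pi^{-1}-K$. The two nonanalytic terms thus enter $\chi^{-1}$ with their bare coefficients:
$$\chi^{-1}(k,\omega)\simeq\mu+\kappa\lambda|k|+\frac{\kappa\omega^2}{v^2k^2},\tag{S12}$$
where $\mu$ is now the renormalized mass.

*Flow.* At $\mu=0$ we have $\int\frac{d\omega}{2\pi}\chi^2=v|k|^{-1/2}/(4\kappa^2\lambda^{3/2})$. At the running cutoff $k_\ell=e^{-\ell}/\lambda$, define $\tilde u=uvk_\ell^{1/2}/(4\pi\kappa^2\lambda^{3/2})$. Let $\tilde\mu$ be the dimensionless distance from the critical surface. The one-loop equations are
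$$\frac{d\tilde u}{d\ell}=-\frac{\tilde u}2-36\tilde u^2,\qquad\frac{d\tilde\mu}{d\ell}=(1-12\tilde u)\tilde\mu.$$
For large $\lambda$ the initial value $\tilde u\simeq v/(32\pi\Delta\lambda^2)$ is small and positive, and $\tilde u$ decays as $e^{-\ell/2}$.

Since $\int\tilde u\,d\ell$ converges, $\mu\propto\alpha_c-\alpha$ without logarithmic corrections. Equation (S12) then gives $z=3/2$, $\eta=1$ and a correlation length $\kappa\lambda/\mu$, so $\nu=1$. The equation of state $h=\mu m+4um^3$ gives the rest of Eq. (12).

*Critical coupling.* With the tadpole included, the mass vanishes when
$$\frac1{K_0}-\frac1\Delta+\frac{3\langle\phi^2\rangle}{2\Delta^3}=0.$$
To leading order in $1/\lambda$, $\langle\phi^2\rangle=\Delta^2\varepsilon$. Thus $\alpha_c/\alpha_0\simeq1+\frac32\varepsilon$, and Eq. (S4) gives Eq. (13).

*Amplitudes.* At $\mu=0$, Eq. (S12) has its real-frequency pole at $\omega_k=v\sqrt\lambda|k|^{3/2}$, and
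$$C(r,\tau)\simeq\int\frac{dk}{2\pi}\,\frac{v|k|^{1/2}}{2\kappa\sqrt\lambda}\,e^{ikr-\omega_k|\tau|}.$$
Equation (14) follows from
$$\int_0^\infty k^{1/2}e^{-ak^{3/2}}dk=\frac2{3a},\qquad\int\frac{dk}{2\pi}|k|^{1/2}e^{ikr}=-\frac{|r|^{-3/2}}{2\sqrt{2\pi}}\quad(r\ne0).$$
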